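\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Reduction of Liouville properties to radial solutions]{Liouville properties for equations with $(p,q)$ Laplacian operator: reduction to radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions, with no condition at infinity, of
\[
-\cL u=g(u)|\na u|^m\quad\text{in }\Rn,
\]
where $\cL=\Delta_p+\Delta_q$ with $1<q<p$, or $\cL=\Delta_p$ and $q=p$. In the first part we take $0\le m<q-1$ and any smooth positive $g$ with subcritical power growth at infinity. We prove that a nonconstant positive solution exists if and only if a radial one exists. No monotonicity, scale invariance or Pohozaev-type inequality is imposed on $g$. The growth restriction is optimal: for the Laplacian with $N\ge5$, the equivalence fails at every critical or supercritical growth rate.

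In the second part we consider $-\Delta_pu-\Delta_qu=u^s|\na u|^m$ with $q<N$, and find an explicit $m_*\in(0,q-1)$ with the following properties. If $m\le m_*$, nonconstant positive solutions exist exactly when $s$ is strictly larger than the critical exponent of the $q$-Laplace problem. If $m_*<m<q-1$, then for suitable $p$ they also exist strictly below that exponent.
\end{abstract}

\maketitle

\section{Introduction}

Nonexistence theorems for positive entire solutions are the main input of the blow-up method, and through it they yield a priori bounds and universal estimates, see \cite{PQS}. For the model equation $-\Delta_pu=u^s$ with $p<N$ there are two thresholds. Positive supersolutions exist only above the Serrin exponent \cite{MP}. Positive solutions exist only from the Sobolev exponent $\frac{Np}{N-p}-1$ on, as proved by Gidas and Spruck \cite{GS} for $p=2$ and by Serrin and Zou \cite{SZ} in general.

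When a gradient factor is present, the Sobolev exponent is replaced by
\[
S(p,m):=\frac{p-m}{N-p}\Big(N+\frac{m}{p-1-m}\Big)-1\qquad\text{if }p<N\text{ and }0\le m<p-1.
\]
We set $S(p,m)=\infty$ if $p\ge N$ or $m\ge p-1$. For $p=2$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} showed that $-\Delta_pu=u^s|\na u|^m$ has a nonconstant positive radial solution exactly when $s\ge S(p,m)$. Recently Wu, Yan and Zhu \cite{WYZ} proved, for all $1<p<N$, that every positive solution is constant below this threshold.

In each of these results the threshold for all solutions equals the threshold for radial ones, but the two are computed separately. For a general nonlinearity no such agreement seems to be known, even for $-\Delta u=g(u)$. The Liouville theorems of \cite{GS,SZ,LZ,QS,JS} ask $g$ to satisfy a pointwise or integral inequality at every level.

The $(p,q)$-Laplacian has no scale invariance even for power nonlinearities. Bhakta, Biswas and Filippucci \cite{BBF1} studied the inequality $-\Delta_pu-\Delta_qu\ge u^s|\na u|^m$ and, in the ranges they treat, found the thresholds of the $q$-Laplacian. In \cite{BBF2} they began the study of the equation
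\begin{equation}\label{pq}
-\Delta_pu-\Delta_qu=u^s|\na u|^m\quad\text{in }\Rn.
\end{equation}
For $m=0$, Zhou and Zhu \cite{ZZ} proved nonexistence when $p-1<s<S(q,0)$. We know of no sharp threshold in the literature for $0<m<q-1$.

Our purpose is to show that the agreement with the radial problem is a general fact, to find the limit of its validity, and to apply it to \eqref{pq}. Throughout, $N\ge2$ and $m\ge0$. The operator $\cL$ is either $\Delta_p+\Delta_q$ with $1<q<p$, or $\Delta_p$ with $p>1$, in which case we put $q=p$. We consider
\begin{equation}\label{main}
-\cL u=g(u)|\na u|^m\quad\text{in }\Rn,
\end{equation}
with the convention $|\na u|^0=1$.

\begin{defi}
A \emph{solution} is a $C^1$ function satisfying the equation in the sense of distributions. A \emph{ground state} is a positive solution $v(|x|)$ in $\Rn$ with $v'(r)<0$ for $r>0$.
\end{defi}

\begin{defi}
Let $s\ge0$. We say that $g$ has \emph{growth $s$} if $g\in C([0,\infty))\cap C^2((0,\infty))$, $g>0$ in $(0,\infty)$, and the functions $t\mapsto g(\lambda t)/g(\lambda)$, $\lambda\ge1$, are uniformly bounded on $[0,1]$ and converge to $t^s$ locally uniformly in $(0,\infty)$ as $\lambda\to\infty$.
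\end{defi}

The last requirement holds whenever $g(t)/t^s$ has a finite positive limit at infinity. It does not restrict the shape of $g$ on any bounded interval. Our main result is the following.

\begin{thm}\label{T1}
Let $0\le m<q-1$ and let $g$ have growth $s<S(p,m)$. If $u$ is a nonconstant positive solution of \eqref{main}, then $u$ is bounded and \eqref{main} has a ground state $v$ with $v(0)\ge\sup u$.

In particular, \eqref{main} has a nonconstant positive solution if and only if it has a ground state.
\end{thm}

So the Liouville property is decided by a one-parameter shooting problem. To our knowledge this is new already for $-\Delta u=g(u)$, where the hypothesis reads $s<\frac{N+2}{N-2}$. The next theorem shows that this hypothesis cannot be relaxed, even to include the endpoint.

\begin{thm}\label{T2}
Let $N\ge5$ and $s\ge\frac{N+2}{N-2}$. There is a nondecreasing $g$ of growth $s$ such that $-\Delta u=g(u)$ has a bounded positive solution in $\Rn$, but no positive radial solution.
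\end{thm}

We now turn to \eqref{pq}. For $q<N$ and $0\le m<q-1$ consider the condition
\begin{equation}\label{C}
\Big(N-1-\frac{N-q}{q-m}\Big)^2\ \ge\ (N-1)m\,\max\Big\{1,\frac{(N-1)m}{(N-2)m+1}\Big\}.
\end{equation}
The left side decreases and the right side increases with $m$. The inequality is strict at $m=0$ and false at $m=q-1$. Hence \eqref{C} is equivalent to $m\le m_*$ for a number $m_*=m_*(N,q)\in(0,q-1)$. For instance $m_*(3,2)\approx0.733$, and $m_*\to q-1$ as $N\to\infty$.

\begin{thm}\label{T3}
Let $1<q<p$, $q<N$, $s\ge0$ and $0\le m<q-1$.
\begin{itemize}
\item[(i)] If $s>S(q,m)$, then \eqref{pq} has a ground state.
\item[(ii)] If $m\le m_*$ and $s\le S(q,m)$, then \eqref{pq} has no nonconstant positive solution.
\item[(iii)] Let $m>m_*$. Take $p$ close enough to $q$ if $m\le1$, and $p$ large enough if $m>1$. Then there is $\eps>0$ such that \eqref{pq} has a ground state for every $s\in(S(q,m)-\eps,S(q,m)]$.
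\end{itemize}
\end{thm}

For $m\le m_*$ this settles the Liouville problem for all $p>q$. It includes the critical value $s=S(q,m)$, at which the $q$-Laplace equation does have ground states.

\begin{rem}
By (iii), the $q$-Laplacian determines the threshold for every $p>q$ if and only if $m\le m_*$. If $\max\{1,m_*\}<m<q-1$, we may take $p\ge N$ in (iii). Then, for $s$ slightly below $S(q,m)$, the Liouville property holds for $\Delta_p$ and for $\Delta_q$ but fails for their sum.
\end{rem}

For larger gradient exponents the same method gives the following.

\begin{thm}\label{T4}
Let $1<q<p$, $s\ge0$, $m\ge q-1$, and let $u$ be a positive solution of \eqref{pq}. If $s<S(p,m)$, or if $u$ is bounded, then $u$ is constant.
\end{thm}

\begin{rem}
For \eqref{pq}, the equivalence with the radial problem remains open only when $S(p,m)\le s\le S(q,m)$. This range is empty if $m\le m_*$, $m\ge p-1$ or $p\ge N$. For $m\ge q-1$ only unbounded solutions are in question.
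\end{rem}

The proof of Theorem~\ref{T1} compares $|\na u|$, level by level, with the slope of a radial solution. Comparisons of this kind go back to Modica \cite{Mo} and to Caffarelli, Garofalo and Segala \cite{CGS}, from whom we take the use of limits of translates, and to Kr\"oger \cite{K} and Bakry and Qian \cite{BQ} for eigenfunctions. For semilinear equations, radial models are used in \cite{ABM,EGM,Sun}. Lemma~\ref{touch} is a quasilinear form of the computation behind such results, and a scale invariant relative of it appears in \cite{WYZ}.

Our additional step is to show that the largest gradient on the level $t$ is a semiconvex subsolution of an ordinary differential equation in $t$, and to sweep it with the whole family of radial solutions, starting from infinite height. Sweeping needs only the strong maximum principle, so no sign condition on the derivatives of $g$ enters.

Section 2 contains the local tools, and Section 3 studies radial solutions for power nonlinearities. Theorems~\ref{T1} and~\ref{T4} are proved in Section 4, Theorem~\ref{T2} in Section 5, and Theorem~\ref{T3} in Section 6.

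\section{Preliminary}

We put $n=N-1$ and write $\cL u=\dv\big(\phi(|\na u|)\na u/|\na u|\big)$, so that $\phi(w)=w^{p-1}+w^{q-1}$ or $\phi(w)=w^{p-1}$. Let
\[
\ell(w)=\frac{w\phi'(w)}{\phi(w)}\in[q-1,p-1],\qquad \Lambda(w)=\int_0^w\ell(\tau)\,d\tau .
\]
The function $\ell$ is nondecreasing. Rescaling will produce the operators $\kappa\Delta_p+(1-\kappa)\Delta_q$ with $0\le\kappa\le1$. Lemmas~\ref{hopf}, \ref{touch} and~\ref{profile} hold for them too, with the same proofs.

We use Lieberman's estimate \cite[Theorem 1.7]{Lib} in the following form. If $|u|\le M$ and $|\cL u|\le M(1+|\na u|\phi(|\na u|))$ in $B_2$, then $u$ is bounded in $C^{1,\gamma}(B_1)$, where $\gamma$ and the bound depend only on $N,p,q,M$. Moreover, let $-\cL u=f(u,|\na u|)$. Near a point where $\na u\ne0$ and $f$ is $C^2$, the equation is uniformly elliptic, and $u\in C^3$ by Schauder theory.

\begin{lemma}\label{hopf}
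Let $u\in C^1(\Rn)$ satisfy $-\cL u\ge0$, and let $0<\rho<R$, $\eta>0$. Assume that $u\ge t+\eta$ in $B_\rho(x_0)$, $u\ge t$ in $B_R(x_0)$, and $u(x_1)=t$ for some $x_1\in\partial B_R(x_0)$. Then
\[
|\na u(x_1)|\ge\eta\gamma e^{-\gamma R},\qquad\text{where }\gamma=\frac{n}{(q-1)\rho}.
\]
In particular, a nonconstant supersolution in $\Rn$ does not attain its infimum.
\end{lemma}

\begin{proof}
Let $r=|x-x_0|$ and $h=t+\eta(e^{-\gamma r}-e^{-\gamma R})$. Then $\cL h=\phi(|\na h|)(\gamma\ell-n/r)\ge0$ for $r\ge\rho$. The weak comparison principle gives $u\ge h$ for $\rho\le r\le R$, with equality at $x_1$.
\end{proof}

Given $f=f(t,w)$ and a positive function $\psi=\psi(t)$, define
\[
H_\psi=\Lambda(\psi)'+\frac{f(t,\psi)}{\phi(\psi)} .
\]

\begin{lemma}\label{touch}
Let $-\cL u=f(u,|\na u|)$ near $x_0$ and put $t_0=u(x_0)$. Let $\psi>0$ be $C^2$ near $t_0$ and let $f$ be $C^2$ near $(t_0,\psi(t_0))$. If $|\na u|\le\psi(u)$ near $x_0$, with equality at $x_0$, then
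\[
H_\psi'\ge\frac{H_\psi^2}{n\psi}\quad\text{at }t_0 .
\]
\end{lemma}

\begin{proof}
Put $w=|\na u|$, $\nu=-\na u/w$, $h=\dv\nu$ and $z=\log(w/\psi(u))$. At $x_0$ we have $z=0$, $\na z=0$ and $D^2z\le0$. The equation reads $\dv(\phi(w)\nu)=f$. Since $\partial_\nu\log w=\partial_\nu z-e^z\psi'(u)$, it can be written as
\[
h=\frac{f(u,w)}{\phi(w)}+\ell(w)e^z\psi'(u)-\ell(w)\,\partial_\nu z,\qquad w=e^z\psi(u).
\]
Hence, at $x_0$,
\begin{equation}\label{t1}
h=H_\psi,\qquad \partial_\nu h=-\psi H_\psi'-\ell\,D^2z(\nu,\nu)\ge-\psi H'_\psi .
\end{equation}
Let $P=I-\nu\otimes\nu$. Then $D\nu=-w^{-1}PD^2u$, so $(D\nu)\nu=P\na\log w=P\na z$. Taking the divergence,
\[
\partial_\nu h+\tr\big((D\nu)^2\big)=\dv(P\na z).
\]
At $x_0$ the right side equals $\tr(PD^2z)\le0$. The symmetric matrix $-w^{-1}PD^2u\,P$ has trace $h$ and rank at most $n$, so $\tr((D\nu)^2)=w^{-2}|PD^2u\,P|^2\ge h^2/n$. Thus $\partial_\nu h\le-h^2/n$ at $x_0$, and \eqref{t1} completes the proof.
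\end{proof}

Radial decreasing solutions of \eqref{main} solve
\begin{equation}\label{ode}
(r^n\phi(w))'=r^ng(v)w^m,\qquad w=-v',\qquad v(0)=\alpha,\quad w(0)=0 .
\end{equation}

\begin{lemma}\label{cauchy}
Let $\theta=m/(q-1)<1$ and let $g$ have growth $s$. For each $\alpha>0$, problem \eqref{ode} has exactly one solution $v_\alpha$ with $v>0$ and $w>0$ on a maximal interval $(0,R_\alpha)$. It depends continuously on $\alpha$, satisfies $\phi(w)\asymp r^{1/(1-\theta)}$ as $r\to0$, and
\begin{equation}\label{energy}
\int_0^{w(r)}\tau^{1-m}\phi'(\tau)\,d\tau\le\int_{v(r)}^\alpha g(t)\,dt .
\end{equation}
Either $R_\alpha=\infty$ and $v_\alpha$ is a ground state, or $R_\alpha<\infty$ and $v(R_\alpha)=0<w(R_\alpha)$.
\end{lemma}

\begin{proof}
Let $y=\phi(w)$ and $J=r^ny$. Near $r=0$, any solution with $w>0$ satisfies $J'\asymp r^{n(1-\theta)}J^\theta$. Integration gives $y\asymp y_0:=r^{1/(1-\theta)}$. We therefore work with continuous functions $y\asymp y_0$ on $(0,r_0]$, with the complete metric $d(y,\tilde y)=\sup|\log(y/\tilde y)|$, and look for a fixed point of
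\[
\mathcal T_\alpha y(r)=r^{-n}\int_0^r\rho^n\,g\Big(\alpha-\int_0^\rho\phi^{-1}(y)\Big)\,\phi^{-1}(y(\rho))^m\,d\rho .
\]
Let $\alpha$ range in a compact subset of $(0,\infty)$. Then $d(\mathcal T_\alpha y_0,y_0)\le C_0$ for small $r_0$. Since $\ell\ge q-1$, we have $d(\phi^{-1}(y)^m,\phi^{-1}(\tilde y)^m)\le\theta\, d(y,\tilde y)$. Also, $\log g$ is locally Lipschitz. Hence on any given ball around $y_0$, for $r_0$ small,
\[
d(\mathcal T_\alpha y,\mathcal T_{\tilde\alpha}\tilde y)\le\tfrac{1+\theta}2\,d(y,\tilde y)+C|\alpha-\tilde\alpha| .
\]
Such a ball is invariant if its radius is at least $2C_0/(1-\theta)$. This gives existence, uniqueness and continuous dependence near $r=0$.

The system is regular as long as $r,v,w>0$. Since $J$ increases, $w$ stays positive. Multiplying $\phi(w)'\le g(v)w^m$ by $w^{1-m}$ and integrating gives \eqref{energy}, so $w$ stays bounded. The final alternative follows.
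\end{proof}

If $R_\alpha<\infty$, we denote by $r_\alpha:[0,\alpha]\to[0,R_\alpha]$ the inverse of $v_\alpha$ and put $\psi_\alpha(t)=|v_\alpha'(r_\alpha(t))|$. With $f=g(t)w^m$, equation \eqref{ode} gives
\begin{equation}\label{radprof}
r_\alpha(t)=\int_t^\alpha\frac{d\tau}{\psi_\alpha},\qquad H_{\psi_\alpha}=\frac n{r_\alpha},\qquad H_{\psi_\alpha}'=\frac{H_{\psi_\alpha}^2}{n\psi_\alpha}\qquad\text{in }(0,\alpha).
\end{equation}
So radial solutions give equality in Lemma~\ref{touch}.

\section{Radial solutions for power nonlinearities}

In this section $g(t)=t^s$ and $\delta:=q-1-m>0$. We introduce some functions of $w>0$; a subscript $0$ denotes the limit as $w\to0$. Put
\[
k=\frac1\ell,\qquad \mu=1-mk,\qquad A=\frac{1}{w^{1-m}\phi(w)}\int_0^w\tau^{1-m}\phi'(\tau)\,d\tau,
\]
and let $\cD=d/d\xi$, where $\xi=\log\phi(w)\in\mathbb R$. Then $k\le k_0=\frac1{q-1}$ and $\mu\ge\mu_0=\delta k_0>0$. The function $A$ is a weighted mean of $A_0=\frac{q-1}{q-m}$ and $\frac{p-1}{p-m}$. It satisfies the first of the equations
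\begin{equation}\label{AG}
\cD A=1-(\mu+k)A,\qquad \cD\Gamma=(n+\Gamma)\Big(\frac1\Gamma-\mu\Big).
\end{equation}
Since $\mu$ is nondecreasing, $1/\mu$ is a subsolution and $1/\mu_0$ is a supersolution of the second equation. We solve it forward from $\Gamma(\xi_j)=1/\mu_0$ and let $\xi_j\to-\infty$. This gives a solution on $\mathbb R$ with $1/\mu\le\Gamma\le\Gamma_0=1/\mu_0$. Define
\begin{equation}\label{Theta}
\Theta=\frac n{n+\Gamma}-\frac A\Gamma,\qquad\text{so that}\qquad \Theta_0=\frac{\delta(N-q)}{(1+\delta)(N\delta+m)}.
\end{equation}
Thus $\Theta_0=1/(S(q,m)+1)$ if $q<N$, and $\Theta_0\le0$ otherwise.

Along $v=v_\alpha$ we use variables of the type introduced in \cite{BG},
\[
X=\frac{rw}v,\qquad Z=\frac{rv^sw^m}{\phi(w)} .
\]
With a dot for $r\,d/dr$, equation \eqref{ode} becomes
\begin{equation}\label{XZ}
\dot\xi=Z-n,\qquad \dot X=X\big(1+X+k(Z-n)\big),\qquad \dot Z=Z\big(1-sX-\mu(Z-n)\big).
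\end{equation}
The role of the Pohozaev function is played by
\[
\Pi=(s+1)AX+Z-(n+\Gamma).
\]
By \eqref{AG} and \eqref{XZ},
\[
\dot\Pi=(Z-n)\Big[(s+1)X-\frac{n+\Gamma}\Gamma-\mu\Pi\Big]+(\Pi+n+\Gamma)(1+X)-(s+1)XZ .
\]
We substitute $Z-n=\Pi+\Gamma-(s+1)AX$ in the term containing $(n+\Gamma)/\Gamma$ and obtain
\begin{equation}\label{Pi}
\dot\Pi=K\Pi+(n+\Gamma)X\big(1-(s+1)\Theta\big),\qquad K=X-\mu(Z-n)-\frac n\Gamma .
\end{equation}
As $r\to0$, Lemma~\ref{cauchy} gives $X\to0$ and $Z\asymp1$. So $\Pi$ is bounded and $K\le-c<0$ near $r=0$. Therefore
\begin{equation}\label{rep}
\Pi(r)=\int_0^r\exp\Big(\int_\rho^rK\,\frac{d\tau}\tau\Big)(n+\Gamma)X\big(1-(s+1)\Theta\big)\frac{d\rho}\rho .
\end{equation}

\begin{lemma}\label{poho}
{\rm(i)} If $(s+1)\Theta<1$ for all $w>0$, there is no ground state. This applies in particular when $\cL=\Delta_p$, $m<p-1$ and $s<S(p,m)$.

{\rm(ii)} If $(s+1)\Theta>1$ for all small $w>0$, then $v_\alpha$ is a ground state for all small $\alpha$.
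\end{lemma}

\begin{proof}
(i) Suppose $R_\alpha=\infty$, and let $X_0=nk_0-1=\frac{N-q}{q-1}$. By \eqref{XZ}, $\dot X\ge X(X-X_0)$. Since $X$ does not blow up at a finite radius, $0<X\le X_0$. In particular $w\to0$ as $r\to\infty$. Also $\dot Z<0$ whenever $Z>n+1/\mu_0$, so $Z$ and $\Pi$ are bounded.

By \eqref{rep} we have $\Pi>0$. Note that $A_0X_0=(n+\Gamma_0)\Theta_0$ and $(s+1)\Theta_0\le1$. Hence, as $r\to\infty$,
\begin{equation}\label{logistic}
\frac{\dot X}X\ge1+X+k\big(\Gamma-(s+1)AX\big)\ge(1+k_0\Gamma_0)\Big(1-\frac X{X_0}\Big)-o(1).
\end{equation}
So $X\to X_0$, which gives $v=r^{-X_0+o(1)}$ and $w=r^{-nk_0+o(1)}$. The positive function $\mathcal P=v\,\phi(w)w^{-m}\,\Pi$ therefore satisfies $\mathcal P\le r^{-X_0-n\mu_0+o(1)}$. On the other hand, \eqref{Pi} gives $\dot{\mathcal P}\ge-(n/\Gamma)\mathcal P$, so $\mathcal P\ge r^{-n\mu_0+o(1)}$. This is a contradiction. The last assertion follows because $\Theta\equiv\Theta_0$ when $\cL=\Delta_p$.

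(ii) For small $\alpha$, $w$ is uniformly small by \eqref{energy}. Then $\Pi<0$ by \eqref{rep}, so $X$ is bounded. If $R_\alpha$ were finite, $X$ would tend to infinity there.
\end{proof}

\section{Reduction to radial solutions}

We first treat solutions with
\begin{equation}\label{lin}
|\na u|\le C(1+u)\quad\text{in }\Rn,
\end{equation}
and remove this assumption afterwards. Let $a=\inf u$ and $b=\sup u\le\infty$. For finite $t\in[a,b]$ define
\[
W(t)=\lim_{\eps\to0}\ \sup\{|\na u(x)|:\ |u(x)-t|<\eps\}.
\]

\begin{lemma}\label{profile}
Let $f\ge0$ be continuous on $[0,\infty)^2$ and $C^2$ in $(0,\infty)^2$. Let $u$ be a nonconstant positive solution of $-\cL u=f(u,|\na u|)$ in $\Rn$ satisfying \eqref{lin}. Then the following hold.
\begin{itemize}
\item[(i)] $b<\infty$. The function $W$ is continuous on $[a,b]$, positive and locally Lipschitz in $(a,b)$, and $W(a)=W(b)=0$.
\item[(ii)] The function $H=H_W$, defined with the right derivative, is positive, and
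\[
\int_t^b\frac{d\tau}{W(\tau)}\le\frac n{H(t)}\qquad\text{for }a<t<b .
\]
\item[(iii)] If $\psi\in C^2((a,b))$ solves $H_\psi'=H_\psi^2/(n\psi)$ and $\psi\ge W$, then $\psi>W$ or $\psi\equiv W$ in $(a,b)$.
\item[(iv)] The quotient $f(t,w)/\phi(w)$ is unbounded on $(a,b)\times(0,\max W]$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} The function $W$ is upper semicontinuous and $W(t)\le C(1+t)$. Given $t_0$, choose $x_j$ with $u(x_j)\to t_0$ and $|\na u(x_j)|\to W(t_0)$. By \eqref{lin} and Lieberman's estimate, a subsequence of $u(\cdot+x_j)$ converges in $C^1_{loc}$ to a solution $U$ with
\begin{equation}\label{hull}
a\le U\le b,\qquad |\na U|\le W(U),\qquad U(0)=t_0,\qquad|\na U(0)|=W(t_0).
\end{equation}
Hence $W(a)=0$, and $W(b)=0$ if $b<\infty$. By semicontinuity, $W$ is continuous at these endpoints.

Let $[t_1,t_2]\subset(a,b)$, and choose a ball $B_\rho(x_0)$ on which $u\ge t_2+\eta$ for some $\eta>0$. For $t\in[t_1,t_2]$ apply Lemma~\ref{hopf} with
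\[
R=\operatorname{dist}(x_0,\{u\le t\})\le\operatorname{dist}(x_0,\{u\le t_1\}).
\]
This shows that $\inf_{[t_1,t_2]}W>0$.

{\bf Step 2.} Put $Y=\Lambda(W)$, and define $F$ by $F(t,\Lambda(w))=f(t,w)/\phi(w)$. Let $\chi\in C^2$ touch $Y$ from above at $t_0\in(a,b)$. By \eqref{hull}, Lemma~\ref{touch} applies to $U$ and $\psi=\Lambda^{-1}(\chi)$. It gives, at $t_0$,
\begin{equation}\label{visc}
\chi''\ge\mathcal G(t,\chi,\chi'),\qquad \mathcal G(t,y,z):=\frac{(z+F(t,y))^2}{n\Lambda^{-1}(y)}-F_t(t,y)-F_y(t,y)z .
\end{equation}
For $t\in[t_1,t_2]$, the point $(t,Y(t))$ stays in a compact subset of $(0,\infty)^2$. Since $\mathcal G$ is quadratic in $z$ with positive leading coefficient, $\mathcal G\ge-C_1$ there for all $z$.

It follows that $\tilde Y=Y+C_1t^2/2$ is convex on $[t_1,t_2]$. Indeed, suppose $\tilde Y$ exceeded its chord $l$ somewhere in a subinterval $(t',t'')$. Then for small $\eps>0$ the function $\tilde Y-l-\eps(t-t')(t''-t)$ would have an interior maximum, and we would get a test function with $\chi''=-C_1-2\eps$.

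So $Y$ is locally Lipschitz and $Y''$ is a measure with nonnegative singular part. At almost every point $Y$ has a second order expansion, and \eqref{visc} applies to it. Thus, as measures on $(a,b)$,
\begin{equation}\label{meas}
Y''\ge\mathcal G(t,Y,Y'),\qquad\text{that is,}\qquad H'\ge\frac{H^2}{nW},\quad H=Y'_++F(t,Y).
\end{equation}

{\bf Step 3.} By \eqref{meas}, $H$ is nondecreasing. If $H(t_0)\le0$, then $Y'\le-F\le0$ in $(a,t_0)$, which contradicts $Y(a)=0<Y(t_0)$. So $H>0$. The function $-n/H$ is negative and nondecreasing, and its derivative is at least $1/W$ almost everywhere. This proves (ii). Since $W\le C(1+t)$, (ii) forces $b<\infty$, and (i) is proved.

If $f/\phi\le C$ on the set in (iv), then $Y'\ge-C$. Hence $W(t)\le C'(b-t)$, contrary to (ii). This proves (iv).

{\bf Step 4.} In (iii), let $\zeta=\Lambda(\psi)-Y\ge0$ vanish at $t_0\in(a,b)$. Since $\zeta$ is semiconcave and has a minimum at $t_0$, both one-sided derivatives vanish there. As $\mathcal G$ is locally Lipschitz, \eqref{meas} gives $\zeta''\le c(t)\zeta'+C\zeta$ near $t_0$, with $c$ bounded and measurable. Multiplying by $\exp(-\int_{t_0}^tc)$ and integrating, we get $\zeta'(t)\le C\int_{t_0}^t\zeta$ for $t>t_0$. By Gronwall's lemma, $\zeta=0$ in a right neighbourhood of $t_0$. The left side is symmetric. So $\{\zeta=0\}$ is open and closed in $(a,b)$.
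\end{proof}

The next lemma provides a starting position for the sweeping.

\begin{lemma}\label{large}
Under the hypotheses of Theorem~\ref{T1}, $R_\alpha<\infty$ for large $\alpha$, and $\min_{[0,\alpha/2]}\psi_\alpha\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Define $\omega$ by $\omega^{p-m}=\alpha g(\alpha)$. Since $g(1)/g(\alpha)$ is bounded, $\omega\to\infty$. The function $V(r)=v_\alpha(\alpha r/\omega)/\alpha$ solves \eqref{ode} on $(0,\rho_\alpha)$, where $\rho_\alpha=\omega R_\alpha/\alpha$, with $V(0)=1$ and with $\phi,g$ replaced by
\[
\phi_\alpha(w)=\omega^{1-p}\phi(\omega w),\qquad g_\alpha(t)=g(\alpha t)/g(\alpha).
\]
For large $\alpha$ we have $w^{p-1}\le\phi_\alpha\le w^{p-1}+w^{q-1}$, and $\phi_\alpha\to w^{p-1}$. The constants below do not depend on $\alpha$.

By \eqref{energy}, $|V'|\le C$. So $V>1/2$ on a fixed interval $[0,r_0]$. There $J=r^n\phi_\alpha(|V'|)$ satisfies $J'\ge cr^{n(1-\theta)}J^\theta$. Since $J$ is positive and increasing,
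\begin{equation}\label{flux}
J(r)\ge c\min\{r,r_0\}^{\,n+1/(1-\theta)}\qquad\text{for }0<r<\rho_\alpha .
\end{equation}
Suppose $\rho_\alpha\to\infty$ along a sequence, the value $\infty$ being allowed. The functions $\phi_\alpha(|V'|)$ are equi-Lipschitz by the equation, so a subsequence of $V$ converges in $C^1_{loc}([0,\infty))$. The limit is nonnegative, and by \eqref{flux} it has negative derivative for $r>0$. It is therefore a ground state of $-\Delta_pV=V^s|\na V|^m$, which contradicts Lemma~\ref{poho}(i).

Hence $\rho_\alpha\le C$, and \eqref{flux} gives $|V'|\ge c$ on $[r_0,\rho_\alpha]$. This implies $\psi_\alpha\ge c\,\omega$ on $[0,\alpha/2]$.
\end{proof}

\begin{lemma}\label{sweep}
Theorem~\ref{T1} holds for solutions satisfying \eqref{lin}.
\end{lemma}

\begin{proof}
By Lemma~\ref{profile}, $b<\infty$. Suppose that $R_\alpha<\infty$ for every $\alpha\ge b$. Then $\psi_\alpha(t)$ is jointly continuous for $\alpha\ge b$ and $0<t<\alpha$, and $\psi_\alpha>0$ on $[0,\alpha)$. Let
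\[
I=\{\alpha>b:\ \psi_\alpha>W\text{ in }(a,b)\}.
\]
By Lemma~\ref{large}, $I$ is not empty. If $\alpha>b$ is a limit of points of $I$, then $\psi_\alpha\ge W$. Since $\psi_\alpha(a)>0=W(a)$, Lemma~\ref{profile}(iii) and \eqref{radprof} give $\alpha\in I$. So $I$ is closed in $(b,\infty)$.

To see that $I$ is open, let $\bar\alpha\in I$. By \eqref{radprof}, $\Lambda(\psi_\alpha)'\le n/r_\alpha$. Therefore
\[
\Lambda(\psi_\alpha(t))\ge\Lambda(\psi_\alpha(t_1))-\frac{nt_1}{r_\alpha(t_1)}\qquad\text{for }0\le t\le t_1 .
\]
Fix $t_1>0$ so small that the right side is positive for $\alpha=\bar\alpha$. By continuity there is $c>0$ such that $\psi_\alpha\ge c$ on $[0,b]$ for all $\alpha$ near $\bar\alpha$. Now $W<c$ near $a$ and near $b$, and on the remaining compact interval the inequality $\psi_\alpha>W$ persists. So $I$ is open.

Consequently $I=(b,\infty)$, and letting $\alpha\downarrow b$ we obtain $W\le\psi_b$. By Lemma~\ref{profile}(ii) and \eqref{radprof},
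\[
\frac n{H(t)}\ge\int_t^b\frac{d\tau}{W}\ge\int_t^b\frac{d\tau}{\psi_b}=\frac n{H_{\psi_b}(t)} .
\]
Since $w^m/\phi(w)$ is decreasing, we have almost everywhere
\[
\Lambda(W)'=H-\frac{gW^m}{\phi(W)}\le H_{\psi_b}-\frac{g\psi_b^m}{\phi(\psi_b)}=\Lambda(\psi_b)' .
\]
We integrate over $(a,b)$ and use $W(a)=W(b)=\psi_b(b)=0$. The result is $0\le-\Lambda(\psi_b(a))<0$. This contradiction shows that $v_\alpha$ is a ground state for some $\alpha\ge b$.
\end{proof}

It remains to prove \eqref{lin}. We use the doubling argument of \cite{PQS}.

\begin{lemma}\label{blow}
Let $m\ge0$ and let $g$ have growth $s<S(p,m)$. If $m\ge p$, assume that $g(t)=t^s$. Then every positive solution of \eqref{main} satisfies \eqref{lin}.
\end{lemma}

\begin{proof}
Put $\iota=1$ if $m<p$ and $\iota=0$ if $m\ge p$. Suppose that $M=|\na u|/(\iota+u)$ is unbounded. Choose $\bar x_j$ with $M(\bar x_j)\ge2j$, and let $x_j$ maximize $(1-|x-\bar x_j|)M(x)$ on $\bar B_1(\bar x_j)$. Then $M_j:=M(x_j)\to\infty$, and $M\le2M_j$ in $B_{j/M_j}(x_j)$. Set
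\[
\lambda_j=\iota+u(x_j),\qquad w_j=\lambda_jM_j,\qquad u_j(x)=\lambda_j^{-1}u(x_j+x/M_j).
\]
Then $0<u_j(0)\le1$, $|\na u_j(0)|=1$, and $|\na u_j|\le2(1+u_j)$ in $B_j$. Moreover
\[
-\cL_ju_j=\sigma_j\,g_j(u_j)|\na u_j|^m,\qquad g_j(t)=\frac{g(\lambda_jt)}{g(\lambda_j)},\qquad\sigma_j=\frac{g(\lambda_j)w_j^m}{M_j\phi(w_j)},
\]
where $\cL_j=\kappa_j\Delta_p+(1-\kappa_j)\Delta_q$ and $\kappa_j=w_j^{p-1}/\phi(w_j)$. The functions $g_j$ are uniformly bounded on bounded sets.

Along a subsequence, $\cL_j\to\cL_\infty$ and $\sigma_j\to\sigma\in[0,\infty]$. If $m<p$, then $w_j\to\infty$, so $\cL_\infty=\Delta_p$. If $m<p$ and $\lambda_j$ is bounded, then $\sigma_j\le CM_j^{m-p}\to0$. So whenever $\sigma>0$ we may assume that $u_j(0)\to1$ and that $g_j(t)\to t^s$ locally uniformly in $(0,\infty)$.

{\bf Case 1:} $\sigma<\infty$. A subsequence of $u_j$ converges in $C^1_{loc}$ to a nonconstant supersolution $U\ge0$, which is positive by Lemma~\ref{hopf}. It satisfies \eqref{lin} and
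\[
-\cL_\infty U=\sigma U^s|\na U|^m .
\]
If $\sigma=0$ or $m\ge p-1$, this contradicts Lemma~\ref{profile}(iv). Otherwise $\cL_\infty=\Delta_p$, $m<p-1$, and $\sigma=1$ after a dilation. Lemma~\ref{sweep}, applied to $\Delta_p$, then yields a ground state. This contradicts Lemma~\ref{poho}(i).

{\bf Case 2:} $\sigma=\infty$. Let $h_j(x)=\sigma_j\big(u_j(x/\sigma_j)-u_j(0)\big)$. A subsequence converges in $C^1_{loc}$ to an entire solution of $-\cL_\infty h=|\na h|^m$ with $w_0:=\sup|\na h|\in[1,4]$. After replacing $h$ by a limit of functions $h(\cdot+z_j)-h(z_j)$, we may assume that the supremum is attained. Apply Lemma~\ref{touch} with $\psi\equiv w_0$. Then $H_\psi$ is a positive constant, and we get $0\ge H_\psi^2$, a contradiction.
\end{proof}

\medskip\noindent{\bf Proof of Theorem~\ref{T1}.} Combine Lemmas~\ref{blow} and~\ref{sweep}. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{T4}.} If $s<S(p,m)$, then \eqref{lin} holds by Lemma~\ref{blow}. Otherwise $m<p-1$ and $u$ is bounded, so $\na u$ is bounded by Lieberman's estimate. Since $m\ge q-1$, the quotient $t^sw^m/\phi(w)$ is bounded on bounded sets. By Lemma~\ref{profile}(iv), $u$ is constant. \hfill$\Box$

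\section{Critical and supercritical growth}

The nonlinearity in Theorem~\ref{T2} will be subcritical for small $t$ and supercritical on a long interval above. Radial solutions for such competing powers were studied in \cite{BFP}. Recall that $n=N-1$, and put $\bar s=\frac{N+2}{N-2}$. Since $N\ge5$, we can fix exponents with
\[
\frac n{n-2}<s_0<\bar s<s_1<s_2:=\frac{n+2}{n-2}.
\]
For large $L$, let $g_0$ be a nondecreasing function, smooth and positive in $(0,\infty)$, such that
\begin{itemize}
\item $g_0$ is a multiple of $t^{s_0}$ near $0$, and $tg_0'\le s_0g_0$ on $(0,1]$;
\item $g_0=1$ on $[1,L-1]$, and $tg_0'\le s_2g_0$ on $[L-1,L]$;
\item $g_0$ is a multiple of $t^{s_2}$ on $[L,\infty)$.
\end{itemize}
Put $\bar\kappa=\frac{N-2}2$ and $\kappa_1=\frac N{s_1+1}<\bar\kappa$. We fix $L$ so large that
\begin{equation}\label{L}
N^2\le(\bar\kappa-\kappa_1)L,\qquad g_0(L)\le2,\qquad tg_0(t)\le(s_0+1)\int_0^tg_0\quad\text{on }[0,L].
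\end{equation}

\begin{lemma}\label{norad}
There is $T>L$ with the following property. If $g=g_0$ on $[0,L]$, $tg'\ge s_1g$ on $[L,T]$ and $tg'\ge\bar sg$ on $[T,\infty)$, then $-\Delta v=g(v)$ has no positive radial solution in $\Rn$.
\end{lemma}

\begin{proof}
Let $v$ be such a solution and $w=-v'>0$. The constants below depend neither on $v$ nor on $T$. The function $\Phi=(N-2)v-rw$ satisfies $\Phi'=-rg(v)$. It is nonnegative, since otherwise $-rv'\ge c>0$ for large $r$ and $v$ would change sign. As $g$ is nondecreasing, $rg(v)\le Nw$. Hence
\begin{equation}\label{dec}
rw\le(N-2)v,\qquad r^2g(v)\le N(N-2)v .
\end{equation}
So $v=O(r^{-2/(s_0-1)})$ at infinity, and $\Phi(r)=\int_r^\infty\rho g(v)\,d\rho$. For a primitive $G$ of $g$ and $\kappa\in\mathbb R$, the Pohozaev function $P_\kappa=r^N(w^2/2+G(v))-\kappa r^nvw$ satisfies
\begin{equation}\label{P}
P_\kappa'=r^n\big[NG(v)-\kappa vg(v)+(\kappa-\bar\kappa)w^2\big],\qquad P_{\bar\kappa}=r^NG(v)-\tfrac12r^nw\Phi .
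\end{equation}

{\bf Step 1: levels below $L$.} Take $G=\int_0^tg$. By \eqref{L}, $P_{\bar\kappa}'\ge cr^nvg(v)$ where $v\le L$. By \eqref{dec} and $s_0<\bar s$, $P_{\bar\kappa}\to0$ at infinity. Since $P_{\bar\kappa}(0)=0$, we must have $v(0)>L$.

Let $v(r_L)=L$ and $v(r_1)=1$. By \eqref{dec}, $r_1^2\le N(N-2)$, so $\Phi(r_L)\le\Phi(r_1)+r_1^2\le N^2$. By \eqref{L} this gives
\begin{equation}\label{steep}
r_Lw(r_L)\ge(\bar\kappa+\kappa_1)L .
\end{equation}
Put $E=\frac12r_L^nw(r_L)\Phi(r_L)$. Integrating $P_{\bar\kappa}'$ over $(r_L,\infty)$, we get
\[
r_L^NG(L)+c\int_{r_L}^\infty\rho^nvg(v)\,d\rho\le E .
\]
Since $v$ decreases and $g\asymp t^{s_0}$ on $[0,L]$, it follows that $r^Nv^{s_0+1}\le CE$ for $r\ge r_L$. As $Ns_0/(s_0+1)>2$,
\[
\Phi(r_L)\le C\int_0^\infty\rho\min\big\{1,(E\rho^{-N})^{s_0/(s_0+1)}\big\}\,d\rho\le CE^{2/N}.
\]
Together with $E\le Cr_L^{N-2}\Phi(r_L)$, this yields
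\begin{equation}\label{E}
E\le Cr_L^N .
\end{equation}

{\bf Step 2: levels above $L$.} Now take $G=\int_L^tg$. Then $NG\le\kappa_1tg$ on $[L,T]$ and $NG\le\bar\kappa tg$ on $[L,\infty)$. By \eqref{P}, $P_{\bar\kappa}$ decreases from $0$ to $-E$ on $[0,r_L]$, and $P_{\kappa_1}$ is nonincreasing on the interval $\mathcal I=\{r:L\le v(r)\le T\}$. By \eqref{steep},
\[
P_{\kappa_1}\ge P_{\kappa_1}(r_L)\ge cr_L^{N-2}\qquad\text{on }\mathcal I .
\]
In particular $0\notin\mathcal I$, that is, $v(0)>T$. On $\mathcal I$ we have
\[
(\bar\kappa-\kappa_1)r^nvw=P_{\kappa_1}-P_{\bar\kappa}\ge cr_L^{N-2}.
\]
By \eqref{dec} this gives $r^N\ge cr_L^Nv^{-\bar s-1}$. Using $dr/r\ge|dv|/((N-2)v)$, we find
\[
E\ge(\bar\kappa-\kappa_1)\int_{\mathcal I}r^Nvg(v)\frac{dr}r\ge cr_L^N\int_L^Tt^{s_1-\bar s-1}\,dt .
\]
For large $T$ this contradicts \eqref{E}.
\end{proof}

\medskip\noindent{\bf Proof of Theorem~\ref{T2}.}
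We construct a solution which is radial in $x'=(x_1,\dots,x_n)$ and independent of $x_N$. The function
\[
U_\infty(r)=\Big(1+\frac{r^2}{n(n-2)}\Big)^{-(n-2)/2}
\]
solves $-\Delta U=U^{s_2}$ in $\mathbb R^n$, and $r^{n-2}U_\infty\to c_0>0$. For $\lambda\ge L$ let $g_\lambda(t)=g_0(\lambda t)/g_0(\lambda)$. Then $g_\lambda(t)=t^{s_2}$ for $t\ge L/\lambda$, and
\[
|g_\lambda(t)-t^{s_2}|+t|g_\lambda'(t)-s_2t^{s_2-1}|\le C\lambda^{s_0-s_2}t^{s_0}\qquad\text{for }t>0 .
\]
Since $(n-2)s_0>n$, the right side of
\[
U(r)=c_0r^{2-n}-\frac1{n-2}\int_r^\infty(r^{2-n}-\rho^{2-n})\rho^{n-1}g_\lambda(U)\,d\rho
\]
is a contraction on the set $\{\sup_{r\ge R}|r^{n-2}U-c_0|\le c_0/2\}$, for a large $R$ independent of $\lambda$. Its fixed point $U_\lambda$ is a radial solution of $-\Delta U=g_\lambda(U)$ in dimension $n$, with $U_\lambda'<0$, and $U_\lambda\to U_\infty$ as $\lambda\to\infty$. By continuous dependence, for large $\lambda$ it extends to $[1,\infty)$ with $U_\lambda'<0$, and $U_\lambda\to U_\infty$ in $C^3([1,2])$.

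Let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $U=\chi U_\infty+(1-\chi)U_\lambda$. For large $\lambda$ we have $U'<0$ in $(0,\infty)$. Define $\tilde g$ on $(0,1]$ by $\tilde g(U)=-\Delta U$ in $\mathbb R^n$, and set $\tilde g(t)=t^{s_2}$ for $t\ge1$. Then $\tilde g$ is smooth and equals $g_\lambda$ outside $[U(2),U(1)]$. On that interval $\tilde g-t^{s_2}\to0$ in $C^1$. So we can fix $\lambda$ such that $L/\lambda<U(2)$ and $t\tilde g'\ge s_1\tilde g$ for $t\ge L/\lambda$.

Set
\[
g(t)=g_0(\lambda)\,\tilde g(t/\lambda),\qquad u(x)=\lambda\,U\big(\sqrt{g_0(\lambda)/\lambda}\;|x'|\big).
\]
Then $-\Delta u=g(u)$ in $\Rn$ and $0<u\le\lambda$. Finally, we modify $g$ above $\max\{\lambda,T\}$ by letting $tg'/g$ pass smoothly and monotonically from $s_2$ to the constant $s$. The new $g$ has growth $s$, the function $u$ is still a solution, and Lemma~\ref{norad} applies. \hfill$\Box$

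\section{The critical curve for the $(p,q)$ Laplacian}

We return to the notation of Section 3, with $q<p$ and $q<N$. In view of Theorem~\ref{T1} and Lemma~\ref{poho}, we have to compare $\Theta$ with $\Theta_0$.

\begin{lemma}\label{theta}
{\rm(i)} If $m\le m_*$, then $S(p,m)>S(q,m)$, and $\Theta<\Theta_0$ for all $w>0$.

{\rm(ii)} If $m$ and $p$ are as in Theorem~\ref{T3}(iii), then $\Theta>\Theta_0$ for all small $w>0$.
\end{lemma}

\begin{proof}
For $d>0$ put
\[
\beta(d)=\frac{Nd+m}{1+d},\qquad T(d)=\frac{nd}{Nd+m}-\frac d{1+d},\qquad\text{so that}\quad T'(d)=\frac{nm-\beta(d)^2}{(Nd+m)^2}.
\]
The function $\beta$ is strictly increasing, $T(\delta)=\Theta_0$, and
\[
\beta_0:=\beta(\delta)=n-\frac{N-q}{q-m}=n-(n+\Gamma_0)\Theta_0 .
\]
Condition \eqref{C} says that both of the numbers
\[
e_1=\beta_0^2-nm,\qquad e_2=((n-1)m+1)\beta_0^2-n^2m^2
\]
are nonnegative. If it fails, then $e_1<0$ when $m\le1$, and $e_2<0$ when $m>1$.

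If $e_1\ge0$, then $T$ is strictly decreasing on $[\delta,\infty)$. Since $T(p-1-m)=1/(S(p,m)+1)$ for $p<N$, we get $S(p,m)>S(q,m)$. If $m=0$, then $\Gamma\equiv1$ and $A>A_0$, so (i) is proved in this case.

Let $m>0$. Then $\Gamma\ge1/\mu>1$. Also $\Gamma<\Gamma_0$, because $\Gamma\le\Gamma_0$ and at a point with $\Gamma=\Gamma_0$ we would have $\cD\Gamma<0$. Define $d$ and $\hat k$ by
\[
\Gamma=1+\frac md,\qquad \hat k=\frac1{m+d}.
\]
Then $d>\delta$, $1/\Gamma=1-m\hat k$ and $k\le\hat k<k_0$. Consider
\[
E:=\Gamma(\Theta_0-\Theta)=A-\Gamma\Big(\frac n{n+\Gamma}-\Theta_0\Big).
\]
We differentiate, using \eqref{AG} and the identities
\[
\cD\Gamma=-m(n+\Gamma)(\hat k-k),\qquad \mu+k=\frac{1+d}{m+d}-(1-m)(\hat k-k).
\]
The result is
\begin{equation}\label{R}
\cD E+(\mu+k)E=\mathcal R:=\frac{1+d}d\big(T(\delta)-T(d)\big)+(\hat k-k)\frac{\Gamma\,Q(\Gamma)}{n+\Gamma},
\end{equation}
where
\[
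Q(\Gamma)=\big(n-(n+\Gamma)\Theta_0\big)\Big(1+\frac{nm}\Gamma\Big)-nm .
\]
The function $E$ is bounded and $\mu+k\ge\mu_0>0$. Integrating \eqref{R} from $\xi=-\infty$, we see that if $\mathcal R$ has a strict sign for $0<w<w_1$, then $E$ has the same sign there.

The function $Q$ is decreasing on $(0,\Gamma_0]$. From $\mu_0=\dfrac{\beta_0-m}{(1-m)\beta_0+nm}$ we obtain
\[
Q(\Gamma_0)=\beta_0(1+nm\mu_0)-nm=\frac{e_2}{(1-m)\beta_0+nm}.
\]
The denominator is positive because $\beta_0>m$. Under \eqref{C}, the first term of $\mathcal R$ is therefore positive and the second is nonnegative. This proves (i).

For (ii), let $w\to0$. Then
\[
\mathcal R=(c_1+o(1))(k_0-\hat k)+(c_2+o(1))(\hat k-k),
\]
where $c_i$ has the sign of $e_i$ and does not depend on $p$. Moreover $k_0-k\sim Ce^{\lambda\xi}$, with $C>0$ and $\lambda=\frac{p-q}{q-1}$, and
\[
\cD(k_0-\hat k)=\frac{n+\Gamma}{\Gamma^2}\big[(k_0-k)-(k_0-\hat k)\big].
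\]
Let $\gamma=(n+\Gamma_0)/\Gamma_0^2$. Integrating this linear equation from $-\infty$ gives $(k_0-\hat k)/(k_0-k)\to\gamma/(\gamma+\lambda)$. Hence
\[
\frac{\mathcal R}{k_0-k}\longrightarrow\frac{\gamma c_1+\lambda c_2}{\gamma+\lambda}.
\]
The limit is negative if $e_1<0$ and $\lambda$ is small, or if $e_2<0$ and $\lambda$ is large.
\end{proof}

\medskip\noindent{\bf Proof of Theorem~\ref{T3}.}
Write $S=S(q,m)$, so that $(S+1)\Theta_0=1$.

(i) This follows from Lemma~\ref{poho}(ii).

(ii) By Lemma~\ref{theta}(i), $(s+1)\Theta<1$ for all $w>0$. So there is no ground state, by Lemma~\ref{poho}(i). Since $s\le S<S(p,m)$, Theorem~\ref{T1} excludes all nonconstant positive solutions.

(iii) The case $s=S$ follows from Lemmas~\ref{theta}(ii) and~\ref{poho}(ii). For $s<S$ we use a shooting argument. Define $\omega$ by $\omega^{q-m}=\alpha^{s+1}$. The function $V(r)=v_\alpha(\alpha r/\omega)/\alpha$ solves \eqref{ode} with $V(0)=1$ and with $\phi$ replaced by $w^{q-1}+\omega^{p-q}w^{p-1}$. We also allow $\omega=0$, which corresponds to $\cL=\Delta_q$. The contraction in Lemma~\ref{cauchy} shows that $V$ depends continuously on $(s,\omega)$.

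The variables $X,Z,\Pi$ are unchanged by this scaling. Formulas \eqref{XZ}--\eqref{rep} remain valid, with $k,\mu,A,\Gamma,\Theta$ evaluated at $\omega|V'|$. By \eqref{energy}, $|V'|\le C$, so these coefficients tend uniformly to their values at $0$ as $\omega\to0$.

For $(s,\omega)=(S,0)$ we have $\Pi\equiv0$, and \eqref{logistic} becomes an equality without error term. So $V$ is global and $(X,Z)\to(X_0,0)$. At this limit point,
\[
K=X_0>0,\qquad \dot Z/Z=1-SX_0+n\mu_0=-1-k_0\Gamma_0<0 .
\]
Consider the box $\mathcal Q=\{|\Pi|\le\eta,\ 0<Z\le\eta\}$. If $\eta$ is small and $(s,\omega)$ is close to $(S,0)$, then $X$ is close to $X_0$ in $\mathcal Q$. We fix such an $\eta$, and then a radius $r_0$ at which the orbit for $(S,0)$ is in the interior of $\mathcal Q$. Finally we choose a rectangle $\mathcal N=[S-\eps_0,S]\times[0,\omega_0]$ so small that, for all parameters in $\mathcal N$:
\begin{itemize}
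\item the orbit is in the interior of $\mathcal Q$ at $r_0$;
\item in $\mathcal Q$ we have $\dot Z<0$, $K\ge X_0/2$ and $|\dot\Pi-K\Pi|\le\eta X_0/4$;
\item $\Theta>\Theta_0$ along the orbit if $\omega>0$.
\end{itemize}
The last property comes from Lemma~\ref{theta}(ii).

After $r_0$, an orbit can leave $\mathcal Q$ only through $\Pi=\eta$ or $\Pi=-\eta$, and it does so transversally. So the sets $\mathcal N_+$ and $\mathcal N_-$ of parameters for which the first exit is through these faces are disjoint and relatively open in $\mathcal N$.

If $s<S$ and $\omega=0$, then \eqref{rep} and \eqref{Pi} give $\Pi>0$, and $\dot\Pi\ge X_0\Pi/2$ in $\mathcal Q$. Hence $(s,0)\in\mathcal N_+$. For $(S,\omega_0)$ the signs are reversed, so $(S,\omega_0)\in\mathcal N_-$. By openness, there is $\eps>0$ such that $(s,\omega_0)\in\mathcal N_-$ for $S-\eps<s<S$.

For each such $s$, the connected segment $\{s\}\times[0,\omega_0]$ contains a point outside $\mathcal N_+\cup\mathcal N_-$, necessarily with $\omega>0$. Its orbit never leaves $\mathcal Q$ after $r_0$. So $X$ stays bounded, and the corresponding $v_\alpha$ is a ground state of \eqref{pq}. \hfill$\Box$

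\end{document}
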